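\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ip}[2]{(#1\,|\,#2)}

\begin{document}

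\title[Growth of the bivariant JLO cocycle]
{The exact growth of the bivariant JLO cocycle\\ and vanishing mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benameur and Carey attached a bivariant JLO cocycle to a family of Dirac operators on a fibration of closed manifolds. They showed that it is entire from the $C^{\ell+1}$ topology on the total space to the $C^\ell$ topology on the base. We determine its growth on sets of functions whose horizontal derivatives up to order $\ell+1$ are bounded. Up to a power of the variable, the majorant series of the cocycle is the exponential of the binding energy of an explicit fiberwise Schr\"odinger operator. The upper estimate holds for every Clifford module. The lower one holds for modules of a single chirality, such as twisted spinor bundles, once the set is enlarged by its complex conjugates and finitely many fixed functions. For these modules the cocycle is entire on such a set if and only if the set has uniformly vanishing mean oscillation along the fibers. Thus no vertical derivative is needed, while the number $\ell+1$ of horizontal derivatives cannot be lowered.
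\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The aim of this paper is to decide on which sets of functions the JLO cocycle of a family of Dirac operators is entire, and how fast its components decay there. Let $\pi:M\to B$ be a fibration of closed manifolds with odd dimensional fibers, and let $D=(D_y)_{y\in B}$ be the family of Dirac operators on a fiberwise Clifford module $E$. Benameur and Carey \cite{BC} associate with $D$ a bivariant cocycle $\psi=(\psi_n)$ on $C^\infty(M)$ with values in $\Omega^*(B)$. Their main theorem \cite[Theorem 3.5]{BC} says that $\psi$ is entire on each $C^{\ell+1}$-bounded set of functions when forms are measured in the $C^\ell$ norm. They go on to show that $\psi$ computes the Chern character of the higher spectral flow of Dai and Zhang \cite{DZ}.

That theorem uses $\ell+1$ derivatives in every direction. We show that all the derivatives along the fibers can be dropped, and that the condition which replaces them is exactly a uniform version of Sarason's vanishing mean oscillation \cite{Sarason}.

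For a single operator, the classical estimate \cite{JLO,GS} uses the norms of the commutators $[D,f]$. It gives $|\psi_n|\le C^{n+1}/n!$, which is far more than Connes' entire condition \cite{Connes88} requires. Jaffe \cite{Jaffe} exploited this gap. He proved that the cocycle is entire when the commutators are bounded from the Sobolev space of order $\alpha$ to that of order $-\beta$, with $\alpha,\beta\geq0$ and $\alpha+\beta<1$, and he noted that his method stops at $\alpha+\beta=1$. The condition found here requires no fractional derivative at all. By a different construction, Meyer \cite{Meyer} obtained a character for Fredholm modules over $C^*$-algebras, with precompact sets in place of bounded ones. Other bivariant and family versions of the JLO cocycle are studied in \cite{Wu,Perrot,Wang}. The growth estimates that we know of in this literature are upper bounds, and we have not found a converse to any of them.

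Several of our tools are borrowed. Writing JLO functionals as contour integrals of resolvents follows Higson \cite{Higson} and Carey, Phillips, Rennie and Sukochev \cite{CPRS}. Heat operators of $D^2$ perturbed by a commutator serve as generating functions in \cite{Getzler,Jaffe}. Our lower estimate uses the identity behind Connes' orientability axiom \cite{Connes96}. The link between form bounds for a potential and the mean oscillation of its primitive is due to Maz'ya and Verbitsky \cite{MV}; we prove the version that we need.

\subsection*{Statement of the main results}
Fix a horizontal distribution. A set $S\subset C^\infty(M)$ is \emph{horizontally bounded of order $k$} if the horizontal derivatives of order $\le k$ of its elements, including those of order zero, are uniformly bounded. Let $c_n(S,\ell)$ be the supremum of $\|\psi_n(f_0,\dots,f_n)\|_{C^\ell}$ over $f_0\in S\cup\{1\}$ and $f_1,\dots,f_n\in S$. Let $-\cE(f,y,t)$ be the lowest eigenvalue of the Schr\"odinger operator
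\[
\begin{pmatrix} D_y^2&-t[D_y,f]^*\\ -t[D_y,f]& D_y^2\end{pmatrix},
\]
and put $\cE_S(t)=\max\{1,\ \sup_{f\in S,\,y\in B}\cE(f,y,t)\}$. We call $E$ \emph{pure} if the vertical volume element acts on it as a scalar. Spin$^c$ spinor bundles twisted by arbitrary Hermitian bundles are pure. A pure module comes with a finite set of functions $S_0$, described in Lemma \ref{orientation}.

\medskip
\noindent{\bf Theorem \ref{growth}.} {\em Let $S$ be horizontally bounded of order $\ell+1$. Then
\[
\log\sum_{n\ge0}c_n(S,\ell)\,t^n\le \cE_S(t)+O(\log t)\qquad(t\to\infty).
\]
Equality holds if $E$ is pure and $S=\overline S\supset S_0$.}

\medskip
\noindent{\bf Theorem \ref{entire}.} {\em Let $S$ be horizontally bounded of order $\ell+1$. If $S$ has uniformly vanishing mean oscillation along the fibers, then $\psi$ is $\ell$-entire on $S$. Conversely, if $E$ is pure and $\psi$ is $\ell$-entire on $S\cup\overline S\cup S_0$, then $S$ has uniformly vanishing mean oscillation along the fibers.}
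\medskip

The first assertion of Theorem \ref{entire} strictly extends \cite[Theorem 3.5]{BC}, on every fibration and for every $\ell$. Theorem \ref{growth} also gives the exact order and type of the majorant series. For example, the classical rate $C^{n+1}/n!$ holds precisely for sets that are uniformly Lipschitz along the fibers (Corollary \ref{holder}).

We also examine the hypotheses. The order $\ell+1$ cannot be lowered (Proposition \ref{sharp}). One might hope for a largest bornology on which $\psi$ is $\ell$-entire, with no horizontal condition imposed beforehand, but for $\ell\ge1$ there is in general none (Proposition \ref{nolargest}). The converse statements need some assumption on $E$, because the cocycle of $D\oplus(-D)$ vanishes. We do not determine for which non-pure modules they remain true.

Section 1 fixes the geometric setting and compares form bounds with mean oscillation. Section 2 recalls the cocycle and proves the basic estimate for multilinear functionals. In Section 3 we state Theorem \ref{growth} and derive its consequences. Its proof, and the discussion of the horizontal hypothesis, occupy Section 4. Section 5 extends the higher spectral flow formula to symbols that are merely continuous along the fibers.

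\section{Preliminary results}

\subsection{Superconnections and horizontal derivatives}
Throughout, $\pi:M\to B$ is a locally trivial fibration of closed manifolds. The fibers $M_y$ have odd dimension $p$, and $q=\dim B$. The vertical tangent bundle $T_vM$ carries a metric. The Hermitian bundle $E$ is a module over its Clifford algebra, with $c(v)^*=c(v)$ and $c(v)^2=|v|^2$, and $\nabla^E$ is a Hermitian Clifford connection. The Dirac operators $D_y$ are self-adjoint, $[D,f]=-ic(d_vf)$, and $D^2$ has scalar principal symbol. We write $\ip{\cdot}{\cdot}$ for the inner product of $L^2(M_y,E)$, and $\Psi^m$ for the smooth families of fiberwise pseudodifferential operators of order $m$. Since $B$ is compact, the constants in elliptic estimates, Sobolev inequalities and Weyl's eigenvalue bound can be chosen independent of $y$.

As in \cite[Section 1]{BC}, let $\nabla$ be the quasi-connection defined by $\nabla^E$ and a horizontal distribution, and let $\sigma$ be an odd Clifford variable with $\sigma^2=1$. We allow all the superconnections considered there, namely
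\[
\A=\sigma D+\nabla+A,
\]
where $A$ is an odd fiberwise pseudodifferential operator of order $0$ with coefficients in $\sigma$ and in forms of positive degree on $B$. Then $\A^2=D^2+X$, where $X$ has order at most $1$ and positive form degree.

Now fix a horizontal distribution $H$. It need not be the one used to define $\nabla$. Choose finitely many vector fields on $B$ that span every tangent space, and let $\mathcal Y$ be the set of their lifts to $H$. Put
\[
\|f\|_{H,k}=\max_{0\le j\le k}\ \max_{Z_1,\dots,Z_j\in\mathcal Y}\|Z_1\cdots Z_jf\|_\infty .
\]
Another choice of vector fields gives an equivalent norm. A set is \emph{horizontally bounded of order $k$} if it is bounded in this norm.

On a chart $(y^1,\dots,y^q)$ of $B$, let $Y_i$ be the lift of $\partial_i=\partial/\partial y^i$ to $H$, and let $\delta_i=[\nabla^E_{Y_i},\,\cdot\,]$. This derivation preserves each $\Psi^m$ and satisfies $\Tr\delta_iP=\partial_i\Tr P$ for smoothing $P$ \cite[Proposition 1.5 and Lemma 1.6]{BC}. On functions, $\delta_if=Y_if$. Two lifts of $\partial_i$ differ by a vertical vector field, so $\nabla=\sum_i dy^i(\nabla^E_{Y_i}+Q_i)$ with $Q_i\in\Psi^1$. Absorbing $A$ into the last term, we obtain
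\begin{equation}\label{commutator}
[\A,f]=\sigma[D,f]+\sum_i dy^i\,(Y_if)+\sum_k\theta_k[Q'_k,f].
\end{equation}
Here the finitely many $Q'_k\in\Psi^1$ do not depend on $f$, and the $\theta_k$ are monomials in $\sigma$ and the $dy^i$ of positive form degree.

\begin{definition}
The module $E$ is \emph{pure} if $c(e_1)\cdots c(e_p)$ is a scalar for every orthonormal basis $e_1,\dots,e_p$ of every vertical tangent space.
\end{definition}

\begin{lemma}\label{orientation}
If $E$ is pure, there are finitely many functions $a^\nu_j\in C^\infty(M)$, $0\le j\le p$, such that
\begin{equation}\label{volume}
\sum_\nu a_0^\nu[D,a_1^\nu]\cdots[D,a_p^\nu]=1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_p$ be fiber coordinates on an open subset of $M$. The sum $\sum_s\sgn(s)[D,x_{s(1)}]\cdots[D,x_{s(p)}]$ over all permutations is a nowhere vanishing multiple of $c(e_1)\cdots c(e_p)$. It is therefore a nowhere vanishing scalar function $h$. Take a finite partition of unity subordinate to such open sets. For each of its members $\rho$ and each permutation $s$, take $a_0=\sgn(s)\rho/h$ and let $a_j$ be a smooth function equal to $x_{s(j)}$ near the support of $\rho$.
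\end{proof}

For pure $E$ we fix these functions, and denote by $S_0$ the finite set consisting of them and their complex conjugates.

\subsection{Form bounds and the binding energy}
For $\lambda\ge1$ put $\Lambda=(\lambda^2+D_y^2)^{1/2}$. For an operator $T$ of order at most $2$ on $M_y$, define
\[
|T|_\lambda=\|\Lambda^{-1}T\Lambda^{-1}\| .
\]
This is the best constant in $|\ip{T\xi}{\eta}|\le |T|_\lambda\|\Lambda\xi\|\,\|\Lambda\eta\|$, and it does not increase with $\lambda$. For a nonempty set $S\subset C^\infty(M)$ let
\[
\kappa_S(\lambda)=\sup_{f\in S,\ y\in B}\big|[D_y,f]\big|_\lambda ,
\]
and write $\kappa_f$ when $S=\{f\}$.

Let $D_y$ act diagonally on $L^2(M_y,E)\otimes\C^2$, and set
\begin{equation}\label{hamiltonian}
V=\begin{pmatrix}0&[D_y,f]^*\\ [D_y,f]&0\end{pmatrix},\qquad \cL=D_y^2-tV\qquad(t>0).
\end{equation}
The lowest eigenvalue of $\cL$ is $-\cE(f,y,t)$, where
\begin{equation}\label{variational}
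\cE(f,y,t)=\sup_{\|\xi\|^2+\|\eta\|^2=1}\Big(2t\,|\ip{[D_y,f]\xi}{\eta}|-\|D_y\xi\|^2-\|D_y\eta\|^2\Big).
\end{equation}
Recall that $\cE_S(t)=\max\{1,\sup_{f\in S,\,y\in B}\cE(f,y,t)\}$. Writing $[D,f]=Df-fD$, we see that
\begin{equation}\label{Vbound}
|\ip{V\zeta}{\zeta}|\le 2\|f\|_\infty\|\zeta\|\,\|D_y\zeta\| .
\end{equation}
The first part of the next lemma is a form of the Birman--Schwinger principle.

\begin{lemma}\label{energy}
Suppose that $\|f\|_\infty\le L$ for all $f\in S$.
\begin{enumerate}
\item For $\lambda\ge1$ and $t>0$, we have $\cE_S(t)\le\lambda^2$ if and only if $t\kappa_S(\lambda)\le1$.
\item For $t\ge1$, we have $\cE_S(t+1/t)\le\cE_S(t)+1+4L^2<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{variational}, the inequality $\cE(f,y,t)\le\lambda^2$ means that
\[
2t|\ip{[D_y,f]\xi}{\eta}|\le\|\Lambda\xi\|^2+\|\Lambda\eta\|^2\quad\text{for all }\xi,\eta .
\]
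Replacing $\xi,\eta$ by $r\xi,r^{-1}\eta$ and optimizing over $r>0$ proves (1). By \eqref{Vbound}, $\cE_S(t)\le1+L^2t^2$. Moreover $\cE_S$ is convex, being a supremum of affine functions. Since $t+1/t=(1-t^{-2})t+t^{-2}(2t)$, we get $\cE_S(t+1/t)\le\cE_S(t)+t^{-2}\cE_S(2t)$, and (2) follows.
\end{proof}

\subsection{Mean oscillation along the fibers}
Let $O_r(x)$ be the geodesic ball of radius $r$ about $x$ in the fiber through $x$, and let $f_O$ be the mean of $f$ over a ball $O$. Put
\[
\osc_s(f,r)=\sup_{x\in M}\Big(\frac1{|O_r(x)|}\int_{O_r(x)}|f-f_{O_r(x)}|^s\Big)^{1/s}.
\]

\begin{definition}
A set $S$ has \emph{uniformly vanishing mean oscillation along the fibers}, or is \emph{uniformly VMO}, if $\sup_{f\in S}\osc_2(f,r)\to0$ as $r\to0$.
\end{definition}

Every equicontinuous set is uniformly VMO. The following lemma is an analogue for Dirac operators of results in \cite{MV}.

\begin{lemma}\label{oscillation}
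There are constants $C$ and $\lambda_0\geq1$ such that, for all $f\in C^\infty(M)$ and $\lambda\ge\lambda_0$,
\[
C^{-1}\osc_2(f,1/\lambda)\le\lambda\kappa_f(\lambda)\le C\osc_{2p}(f,1/\lambda).
\]
\end{lemma}

\begin{proof}
We work on one fiber, with $r=1/\lambda$ small compared with the injectivity radius. The elliptic estimate shows that $\|\Lambda\xi\|$ is comparable to $\lambda\|\xi\|+\|\nabla^E\xi\|$, uniformly in $\lambda$.

For the second inequality, cover the fiber by balls $O_i$ of radius $r$ with bounded overlap, and choose a subordinate partition of unity with $|d\chi_i|\le C\lambda$. Put $g_i=f-f_{O_i}$ and $N_i(\xi)=\lambda\|\xi\|_{L^2(O_i)}+\|\nabla^E\xi\|_{L^2(O_i)}$. Then
\[
\ip{[D,f]\xi}{\eta}=\sum_i\Big(\ip{g_i\xi}{D(\chi_i\eta)}-\ip{D\xi}{\bar g_i\chi_i\eta}\Big).
\]
Let $1/s=1/2-1/(2p)$. The rescaled Sobolev inequality gives $\|\xi\|_{L^s(O_i)}\le Cr^{1/2}N_i(\xi)$. Also $\|g_i\|_{L^{2p}(O_i)}\le Cr^{1/2}\osc_{2p}(f,r)$. By H\"older's inequality, the $i$-th summand is at most $Cr\osc_{2p}(f,r)N_i(\xi)N_i(\eta)$ in modulus. We conclude by Cauchy--Schwarz, since $\sum_iN_i(\xi)^2\le C\|\Lambda\xi\|^2$.

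For the first inequality, use normal coordinates on $O_{2r}(x)$, with volume element $\varrho\,dx$. Let $(e_\alpha)$ be an orthonormal frame of $E$ there with uniformly bounded derivatives. Let $\chi$ be a cutoff supported in $O_{2r}(x)$, equal to $1$ on $O=O_r(x)$, with $|d\chi|\le C\lambda$. For real $\varphi\in C_c^\infty(O)$ put $v=\varphi\varrho^{-1}\partial/\partial x_j$. Since $\tr(c(v)c(d_vf))=\rk(E)\,v(f)$, we have
\[
\sum_\alpha\ip{[D,f]\chi e_\alpha}{c(v)e_\alpha}=-i\rk(E)\int_O\frac{\partial f}{\partial x_j}\,\varphi\,dx .
\]
Here $\|\Lambda(\chi e_\alpha)\|\le C\lambda r^{p/2}$, and $\|\Lambda(c(v)e_\alpha)\|\le C\|d\varphi\|_{L^2}$ by Poincar\'e's inequality. So the integral is at most $C\lambda\kappa_f(\lambda)r^{p/2}\|d\varphi\|_{L^2}$ in modulus. Now apply the inequality of Ne\v cas \cite[Chapter I, \S2]{GR}: on a Euclidean ball,
\[
\inf_{m\in\C}\|f-m\|_{L^2(O)}\le C\sum_j\sup\Big\{\Big|\int_O\frac{\partial f}{\partial x_j}\varphi\,dx\Big| : \varphi\in C_c^\infty(O),\ \|d\varphi\|_{L^2}\le1\Big\}.
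\]
Both sides scale in the same way, so $C$ does not depend on the radius. Hence $\|f-f_O\|_{L^2(O)}\le C\lambda\kappa_f(\lambda)r^{p/2}$.
\end{proof}

\begin{corollary}\label{kappa}
Let $S$ be bounded in the supremum norm.
\begin{enumerate}
\item $S$ is uniformly VMO if and only if $\lambda\kappa_S(\lambda)\to0$ as $\lambda\to\infty$.
\item For $0<\alpha\le1$, the set $S$ is uniformly $\alpha$-H\"older along the fibers if and only if $\kappa_S(\lambda)=O(\lambda^{-1-\alpha})$.
\item $\lambda^2\kappa_S(\lambda)\to\sup_{f\in S,\,y\in B}\|[D_y,f]\|$ as $\lambda\to\infty$, the value $+\infty$ being allowed.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from the lemma and the inequality
\[
\osc_{2p}(f,r)^p\le(2\|f\|_\infty)^{p-1}\osc_2(f,r).
\]
Part (2) follows from the lemma and Campanato's theorem \cite{Campanato}: a bound $\osc_2(f,r)\le Kr^\alpha$ for all small $r$ gives an $\alpha$-H\"older bound $CK$ at small distances. For (3), the contractions $\lambda\Lambda^{-1}$ converge strongly to $1$. Hence $\lambda^2|T|_\lambda\le\|T\|$ and $\lambda^2|T|_\lambda\to\|T\|$ for every bounded $T$.
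\end{proof}

\section{Multilinear functionals and a resolvent estimate}

Let $\Delta(m)$ be the simplex of all $u_0,\dots,u_m\ge0$ with sum $1$. For fiberwise pseudodifferential operators $T_0,\dots,T_m$, define a function on $B$ by
\[
\langle T_0,\dots,T_m\rangle=\int_{\Delta(m)}\Tr\big(T_0e^{-u_0D^2}T_1e^{-u_1D^2}\cdots T_me^{-u_mD^2}\big)\,du_1\cdots du_m .
\]
The heat semigroup is uniformly bounded on each Sobolev space, and at every point of the simplex some $u_j$ is at least $1/(m+1)$. So the operator under the trace is bounded in trace norm on $\Delta(m)$, whatever the orders of the $T_j$. The identity $\Tr\delta_iP=\partial_i\Tr P$ and Duhamel's formula give
\begin{multline}\label{derivative}
\partial_i\langle T_0,\dots,T_m\rangle=\sum_{j=0}^m\langle T_0,\dots,\delta_iT_j,\dots,T_m\rangle\\
-\sum_{j=0}^m\langle T_0,\dots,T_j,\delta_i(D^2),T_{j+1},\dots,T_m\rangle .
\end{multline}
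Since $\sum u_j=1$, we also have
\begin{equation}\label{unit}
\sum_{j=0}^m\langle T_0,\dots,T_j,1,T_{j+1},\dots,T_m\rangle=\langle T_0,\dots,T_m\rangle .
\end{equation}

The next estimate has no constant raised to the power $m$. This is what allows the upper and lower bounds to match.

\begin{lemma}\label{resolvent}
If $T_0,\dots,T_m$ have order at most $2$, then on each fiber and for every $\lambda\ge1$,
\[
|\langle T_0,\dots,T_m\rangle|\le\tfrac12(m+p+1)^{p+1}\Tr\big((1+D^2)^{-p}\big)\,e^{\lambda^2}\prod_{j=0}^m|T_j|_\lambda .
\]
\end{lemma}

\begin{proof}
Let $P_N$ be the spectral projection of $D$ for $[-N,N]$. It converges to $1$ boundedly and strongly on every Sobolev space, and $|P_NT_jP_N|_\lambda\le|T_j|_\lambda$. By dominated convergence, the bracket of the operators $P_NT_jP_N$ tends to that of the $T_j$. We may therefore work in a finite dimensional space.

Let $F(s)$ be the integral defining the bracket, taken over the simplex $\sum u_j=s$. With $R(z)=(z+D^2)^{-1}$, the Laplace transform of $F$ is $\Tr(T_0R(z)\cdots T_mR(z))$ for $\re z>0$. Put $k=p+1\geq2$. Differentiating $k$ times, we find that the Laplace transform of $s^kF(s)$ is
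\[
G(z)=k!\sum_{\nu_0+\dots+\nu_m=k}\Tr\big(T_0R(z)^{1+\nu_0}\cdots T_mR(z)^{1+\nu_m}\big).
\]
The number of terms, multiplied by $k!$, is $(m+1)\cdots(m+k)\leq(m+k)^k$.

Take $z=\lambda^2+i\theta$ with $\theta$ real, so that $\|\Lambda^2R(z)\|\le1$. Write $T_j=\Lambda\widehat T_j\Lambda$, where $\|\widehat T_j\|=|T_j|_\lambda$. By cyclicity, each trace above is the trace of the product of the operators $\widehat T_j\,(\Lambda^2R(z))\,R(z)^{\nu_j}$. H\"older's inequality for Schatten norms, with exponents $k/\nu_j$, gives
\[
|G(z)|\le(m+k)^k\,\Tr|R(z)|^k\prod_j|T_j|_\lambda .
\]
For $a>0$ we have $\int_\R(a^2+\theta^2)^{-k/2}d\theta\le\pi a^{1-k}$. Therefore
\[
\int_\R\Tr|R(\lambda^2+i\theta)|^k\,d\theta\le\pi\Tr\big((1+D^2)^{-p}\big).
\]
The lemma now follows from the inversion formula
\[
F(1)=\frac1{2\pi}\int_\R e^{\lambda^2+i\theta}G(\lambda^2+i\theta)\,d\theta .\qedhere
\]
\end{proof}

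We now recall the cocycle. The heat operator of the superconnection is the finite sum
\begin{equation}\label{heat}
e^{-u\A^2}=\sum_{m=0}^q(-u)^m\int_{\Delta(m)}e^{-uv_0D^2}Xe^{-uv_1D^2}\cdots Xe^{-uv_mD^2}\,dv .
\end{equation}
Let $\tau_\sigma(T+\sigma T')=\Tr T'$ be the form-valued odd trace.

\begin{definition}[\cite{BC}]
The bivariant JLO cochain $\psi=(\psi_n)_{n\ge0}$ is given by
\[
\psi_n(f_0,\dots,f_n)=\int_{\Delta(n)}\tau_\sigma\big(f_0e^{-u_0\A^2}[\A,f_1]e^{-u_1\A^2}\cdots[\A,f_n]e^{-u_n\A^2}\big)\,du .
\]
\end{definition}

Let $b$ and $\mathsf B$ be the Hochschild and Connes boundary operators. By \cite[Lemma 2.3 and Proposition 4.8]{BC},
\begin{equation}\label{cocycle}
\psi\circ(b+\mathsf B)+d_B\circ\psi=0 .
\end{equation}
The component of $\psi_n$ of form degree zero vanishes for even $n$. For odd $n$ it is
\[
\phi_n(f_0,\dots,f_n)=\langle f_0,[D,f_1],\dots,[D,f_n]\rangle .
\]

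\section{The sets on which the cocycle is entire}

\subsection{The entire condition}
Fix a $C^\ell$ norm on $\Omega^*(B)$ that dominates the supremum norm of the component of degree zero. For a nonempty $S\subset C^\infty(M)$, put
\begin{gather*}
c_n(S,\ell)=\sup\big\{\|\psi_n(f_0,\dots,f_n)\|_{C^\ell}: f_0\in S\cup\{1\},\ f_1,\dots,f_n\in S\big\},\\
\Phi_{S,\ell}(t)=\sum_{n\ge0}c_n(S,\ell)\,t^n .
\end{gather*}

\begin{definition}
We say that $\psi$ is \emph{$\ell$-entire on $S$} if every $c_n(S,\ell)$ is finite and $\big([n/2]!\,c_n(S,\ell)\big)^{1/n}\to0$.
\end{definition}

Let $\fS$ be a vector space bornology on $C^\infty(M)$. Following \cite{Meyer} and \cite[Definition 3.3]{BC}, $\psi$ is $\ell$-entire for $\fS$ if $\sup_n[n/2]!\,c_n(S,\ell)<\infty$ for each $S\in\fS$. As $\fS$ is stable under dilations, this says exactly that $\psi$ is $\ell$-entire on each $S\in\fS$.

\subsection{The main theorem and its consequences}

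\begin{theorem}\label{growth}
Let $\ell\ge0$, and let $S$ be horizontally bounded of order $\ell+1$.
\begin{enumerate}
\item There is a constant $C$ such that $\Phi_{S,\ell}(t)\le Ct^Ce^{\cE_S(t)}$ for all $t\ge1$.
\item If $E$ is pure and $S=\overline S\supset S_0$, then
\[
\log\Phi_{S,\ell}(t)=\cE_S(t)+O(\log t)\qquad(t\to\infty).
\]
\end{enumerate}
\end{theorem}

The function $\cE_S$ does not involve $\ell$ or the horizontal part of the superconnection. We prove the theorem in Section 4, and first draw the consequences.

\begin{corollary}\label{type}
Let $S$ be horizontally bounded of order $\ell+1$. For every $\beta>0$,
\[
\limsup_{n\to\infty}\big(\Gamma(\beta n+1)\,c_n(S,\ell)\big)^{1/n}\le\limsup_{\lambda\to\infty}\lambda^{2\beta}\kappa_S(\lambda).
\]
Equality holds in $[0,\infty]$ if $E$ is pure and $S=\overline S\supset S_0$.
\end{corollary}

\begin{proof}
Write $c_n=c_n(S,\ell)$. Let $K>0$ and set $\lambda^{2\beta}=Kt$. By Lemma \ref{energy}(1), for $\lambda\geq1$,
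\begin{equation}\label{dictionary}
\lambda^{2\beta}\kappa_S(\lambda)\le K\iff\cE_S(t)\le(Kt)^{1/\beta}.
\end{equation}
If $K$ exceeds the right-hand side of the corollary, then $c_n\le Ct^{C-n}\exp((Kt)^{1/\beta})$ for all large $t$. Choose $t$ so that $(Kt)^{1/\beta}=\beta n$. Stirling's formula then shows that the left-hand side is at most $K$.

Conversely, suppose that $K$ exceeds the left-hand side, and let $K<K'<K''$. Then $c_n\le CK^n/\Gamma(\beta n+1)$ for all $n$. Since $x^a\le\Gamma(a+1)e^x$ for $a,x\geq0$, we get
\[
\Phi_{S,\ell}(t)\le C\sum_n(K/K')^n\exp\big((K't)^{1/\beta}\big).
\]
Theorem \ref{growth}(2) gives $\cE_S(t)\le(K''t)^{1/\beta}$ for all large $t$. By \eqref{dictionary}, the right-hand side is at most $K''$.
\end{proof}

\begin{theorem}\label{entire}
Let $S$ be horizontally bounded of order $\ell+1$.
\begin{enumerate}
\item If $S$ is uniformly VMO, then $\psi$ is $\ell$-entire on $S$.
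\item If $E$ is pure and $\psi$ is $\ell$-entire on $S\cup\overline S\cup S_0$, then $S$ is uniformly VMO.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Corollary \ref{type} with $\beta=1/2$, to $S$ in the first case and to $S\cup\overline S\cup S_0$ in the second. Then use Corollary \ref{kappa}(1).
\end{proof}

Let $\fS_\ell$ be the collection of all sets that are horizontally bounded of order $\ell+1$ and uniformly VMO. It is a convex vector space bornology, stable under conjugation. It is also stable under products, by the Leibniz rule and the inequality
\[
\osc_2(fg,r)\le\|f\|_\infty\osc_2(g,r)+\|g\|_\infty\osc_2(f,r).
\]
Together with \eqref{cocycle}, Theorem \ref{entire} gives the following statement.

\begin{corollary}
The cochain $\psi$ is an $\ell$-entire bivariant cocycle for $\fS_\ell$. If $E$ is pure, then $\fS_\ell$ is the largest conjugation-stable vector space bornology with this property whose sets are horizontally bounded of order $\ell+1$.
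\end{corollary}

\begin{remark}
The bornology $\fS_\ell$ contains the $C^{\ell+1}$-bounded sets used in \cite{BC}, and it is always strictly larger. To see this, take coordinates $w$ centered at a point of $M$, and a real linear function $x(w)\neq0$ whose differential annihilates $H$ at the origin. Let $\chi$ be a cutoff equal to $1$ near $0$, and for large $k$ put
\[
f_k=k^{-(\ell+1)/2}\chi(\sqrt k\,w)\,e^{ikx}.
\]
On the support of $f_k$ we have $Zx=O(k^{-1/2})$ for $Z\in\mathcal Y$, so each horizontal derivative costs a factor $O(\sqrt k)$. Also $f_k\to0$ uniformly. Hence $\{f_k\}\in\fS_\ell$. On the other hand, some vertical derivative of $f_k$ of order $\ell+1$ has size $k^{(\ell+1)/2}$ at the origin.
\end{remark}

Corollaries \ref{type} and \ref{kappa} also identify the sets on which the decay is faster.

\begin{corollary}\label{holder}
Let $E$ be pure, and let $S=\overline S\supset S_0$ be horizontally bounded of order $\ell+1$. For $0<\alpha\le1$, the estimate
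\[
c_n(S,\ell)\le\frac{C^{n+1}}{\Gamma\big(1+\frac{1+\alpha}2n\big)}\qquad(n\geq0)
\]
holds for some $C$ if and only if $S$ is uniformly $\alpha$-H\"older along the fibers. Moreover,
\[
\limsup_{n\to\infty}\big(n!\,c_n(S,\ell)\big)^{1/n}=\sup_{f\in S,\ y\in B}\|[D_y,f]\| .
\]
\end{corollary}

\section{Proof of Theorem \ref{growth}}

\subsection{The upper estimate}

\begin{proposition}\label{upper}
If $S$ is horizontally bounded of order $\ell+1$, there is a constant $C$ such that, for all $n\ge0$ and $t\ge1$,
\[
c_n(S,\ell)\,t^n\le C(n+1)^{q+\ell+p+1}\,t^{q+\ell}e^{\cE_S(t)} .
\]
\end{proposition}

\begin{proof}
It suffices to work over a compact subset of a chart of $B$. Insert \eqref{heat} and \eqref{commutator} into the definition of $\psi_n$, and expand in monomials in $\sigma$ and the $dy^i$. A nonzero term has at most $q$ factors of positive form degree. So each coefficient of the form $\psi_n(f_0,\dots,f_n)$ is a signed sum of $O((n+1)^q)$ brackets.

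Now apply at most $\ell$ derivatives $\partial_i$, using \eqref{derivative} and the rule
\[
\delta_i[Q,g]=[\delta_iQ,g]+[Q,Y_ig].
\]
Each derivative changes one entry or inserts one new entry. We obtain a signed sum of $O((n+1)^{q+\ell})$ brackets $\langle T_0,\dots,T_m\rangle$ with $m\le n+q+\ell$. In each of them, at least $n-q-\ell$ entries are undifferentiated commutators $[D,f_j]$ with $j\geq1$. There are at most $q+\ell+1$ other entries, counting $T_0$. Writing $Y^I$ for a product of $|I|$ of the fields $Y_i$, each of these has one of the following forms:
\begin{enumerate}
\item[(a)] a member of a fixed finite subset of $\Psi^2$;
\item[(b)] a function $Y^If_j$ with $|I|\le\ell+1$;
\item[(c)] a commutator $[Q,Y^If_j]$ with $|I|\le\ell$ and $Q$ in a fixed finite subset of $\Psi^1$.
\end{enumerate}
The finite subsets do not depend on $n$ or on the $f_j$.

Entries of these three types satisfy $|T|_\lambda\le|T|_1\le C$. For (a) this is ellipticity, and for (b) it is the hypothesis on $S$. For (c) we estimate the two terms of the commutator separately:
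\[
\big|[Q,g]\big|_1\le\big(\|(1+D^2)^{-1/2}Q\|+\|Q(1+D^2)^{-1/2}\|\big)\|g\|_\infty .
\]
Thus no vertical derivative of $g=Y^If_j$ is used.

Choose $\lambda^2=\cE_S(t)$. By Lemma \ref{energy}(1), each undifferentiated commutator satisfies $|[D,f_j]|_\lambda\le1/t\leq1$. Lemma \ref{resolvent} then bounds every bracket by $C(n+1)^{p+1}e^{\cE_S(t)}t^{q+\ell-n}$. Summing over the brackets proves the proposition.
\end{proof}

\subsection{The lower estimate}
In this subsection $E$ is pure. We fix a fiber $M_y$ and write $D$ for $D_y$, acting diagonally on $L^2(M_y,E)\otimes\C^2$. No constant will depend on $y$. With the functions of Lemma \ref{orientation}, put $T^\nu_0=a_0^\nu$ and $T_j^\nu=[D,a_j^\nu]$ for $1\le j\le p$. These are smooth bundle endomorphisms, and $\sum_\nu T_1^\nu\cdots T_p^\nu T_0^\nu=1$.

For $s>0$ define
\[
W(s)=\sum_\nu\int_{\substack{u_1+\dots+u_p=s\\ u_j\geq0}}T_1^\nu e^{-u_1D^2}\cdots T_p^\nu e^{-u_pD^2}T_0^\nu\,du_2\cdots du_p ,
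\]
with no integration when $p=1$. Write $\|\cdot\|_1$ for the trace norm. Since some $u_j$ is at least $s/p$, we have
\begin{equation}\label{Wbounds}
\|W(s)\|\le Cs^{p-1}\quad(s>0),\qquad\|W(s)\|_1\le C\quad(1/2\le s\le1).
\end{equation}
For $\mu\ge1$ and $R=(\mu+D^2)^{-1}$, the Laplace transform of $W$ is
\[
K(\mu)=\int_0^\infty e^{-\mu s}W(s)\,ds=\sum_\nu T_1^\nu R\,T_2^\nu R\cdots T_p^\nu R\,T_0^\nu .
\]
The next lemma supplies the positivity that rules out cancellation in the odd trace.

\begin{lemma}\label{positivity}
There is $\mu_0\ge1$ such that, for all $\mu\ge\mu_0$ and all $\zeta$,
\[
\re\ip{K(\mu)\zeta}{\zeta}\ge\tfrac12\ip{(\mu+D^2)^{-p}\zeta}{\zeta}.
\]
\end{lemma}

\begin{proof}
For $k\in\Z$, let $\cH^k$ be the Sobolev space of order $k$ with the norm $\|(\mu+D^2)^{k/2}\zeta\|$. For $k\ge0$ this norm is comparable to $\mu^{k/2}\|\zeta\|+\|\zeta\|_{H^k}$, uniformly in $\mu\ge1$. Hence a differential operator of order $r\in\{0,1\}$ is bounded from $\cH^{k+r}$ to $\cH^k$ uniformly in $\mu$ when $k\ge0$. By duality the same holds when $k<0$. The resolvent $R$ is an isometry from $\cH^k$ to $\cH^{k+2}$, and the inclusion $\cH^{k+1}\subset\cH^k$ has norm at most $\mu^{-1/2}$.

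If $T$ is a smooth endomorphism, then $[D^2,T]$ has order one, because $D^2$ has scalar principal symbol. So $[R,T]=-R[D^2,T]R$ has norm $O(\mu^{-1/2})$ from $\cH^k$ to $\cH^{k+2}$. Move the resolvents in $K(\mu)$ to the right, one step at a time. The resulting main term is $R^p$, by \eqref{volume}. Each of the finitely many error terms contains $p-1$ resolvents and one commutator $[R,T]$. Thus $K(\mu)-R^p$ has norm $O(\mu^{-1/2})$ from $\cH^{-p}$ to $\cH^p$, and
\[
\big|\ip{(K(\mu)-R^p)\zeta}{\zeta}\big|\le C\mu^{-1/2}\ip{R^p\zeta}{\zeta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{lower}
Let $S=\overline S\supset S_0$, and suppose that $\|f\|_\infty\le L$ for all $f\in S$. Put
\[
\Phi^y_S(t)=\sum_{n\ \mathrm{odd}}t^n\sup_{f_0,\dots,f_n\in S}|\phi_n(f_0,\dots,f_n)(y)| .
\]
There is a constant $C$, depending only on $L$, $S_0$ and the geometry, such that
\[
e^{\cE(f,y,t)}\le Ct^{3p}\big(1+\Phi^y_S(t)\big)\qquad(f\in S,\ y\in B,\ t\ge1).
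\]
\end{proposition}

\begin{proof}
Fix $f$, $y$ and $t$. Let $V$ and $\cL=D^2-tV$ be as in \eqref{hamiltonian}. We estimate the quantity
\[
I=\int_0^1\Tr\big(e^{-(1-s)\cL}\,W(s)\big)\,ds
\]
from above and from below.

\smallskip
\underline{Step I: $I$ is controlled by the cocycle.}
The operator $V$ is bounded, so we may expand $e^{-(1-s)\cL}$ in its Dyson series. This gives
\[
I=\sum_\nu\sum_{n\ge0}t^n\big\langle a_0^\nu,\underbrace{V,\dots,V}_{n},[D,a_1^\nu],\dots,[D,a_p^\nu]\big\rangle ,
\]
where the brackets are taken on the doubled space. The expansion is justified by H\"older's inequality, which bounds the integral of the trace norm in the $n$-th term by $C(t\|V\|)^n/(n+p)!$.

Since $V$ is off-diagonal, the terms with odd $n$ vanish. Let $n$ be even, so that $n+p$ is odd. As $[D,f]^*=-[D,\bar f]$, the bracket is $(-1)^{n/2}$ times
\[
\phi_{n+p}(a_0^\nu,\bar f,f,\dots,\bar f,f,a_1^\nu,\dots,a_p^\nu)+\phi_{n+p}(a_0^\nu,f,\bar f,\dots,f,\bar f,a_1^\nu,\dots,a_p^\nu),
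\]
evaluated at $y$. All the arguments belong to $S$. Hence
\begin{equation}\label{Iupper}
|I|\le C\,\Phi_S^y(t).
\end{equation}

\smallskip
\underline{Step II: the weakly bound and unbound states.}
Let $(\zeta_j)$ be an orthonormal eigenbasis of $\cL$, with $\cL\zeta_j=-\mu_j\zeta_j$ and $\mu_1\ge\mu_2\ge\cdots$. Thus $\mu_1=\cE(f,y,t)$. By \eqref{Vbound}, $\cL\ge\frac12D^2-2L^2t^2$. The min-max principle and Weyl's bound give
\begin{equation}\label{counting}
\#\{j:\mu_j\ge-r\}\le C(t^2+r)^{p/2}\qquad(r\ge0).
\end{equation}
We have $I=\sum_jI_j$, where
\[
I_j=\int_0^1e^{(1-s)\mu_j}\ip{W(s)\zeta_j}{\zeta_j}\,ds .
\]
The absolute convergence needed here follows from the next estimate.

Let $\mu_0$ be as in Lemma \ref{positivity}, and consider the indices with $\mu_j<\mu_0$. For $s\le1/2$ we use $e^{(1-s)\mu_j}\le e^{\mu_0/2}e^{\mu_j/2}$ and the first bound in \eqref{Wbounds}. For $s\ge1/2$ we use $e^{(1-s)\mu_j}\le e^{\mu_0}$ and $\sum_j|\ip{W(s)\zeta_j}{\zeta_j}|\le\|W(s)\|_1$. With \eqref{counting}, this yields
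\begin{equation}\label{small}
\sum_{\mu_j<\mu_0}\int_0^1e^{(1-s)\mu_j}|\ip{W(s)\zeta_j}{\zeta_j}|\,ds\le C\sum_{\mu_j<\mu_0}e^{\mu_j/2}+C\le Ct^p .
\end{equation}

\smallskip
\underline{Step III: the strongly bound states.}
If $\mu_1<\mu_0$ the proposition is trivial, so assume that $\mu_1\ge\mu_0$. For $\mu_j\ge\mu_0\geq1$, extend the integral defining $I_j$ to $(0,\infty)$. By \eqref{Wbounds}, the error is at most $C\int_1^\infty e^{1-s}s^{p-1}ds$. Lemma \ref{positivity} therefore gives
\[
\re I_j\ge e^{\mu_j}\re\ip{K(\mu_j)\zeta_j}{\zeta_j}-C\ge\tfrac12e^{\mu_j}\ip{(\mu_j+D^2)^{-p}\zeta_j}{\zeta_j}-C .
\]
By \eqref{counting} there are at most $Ct^p$ such indices. Their main terms are all positive, and we keep only the one with $j=1$.

The eigenvalue equation and \eqref{Vbound} give
\[
\mu_1+\|D\zeta_1\|^2=t\ip{V\zeta_1}{\zeta_1}\le2Lt\|D\zeta_1\| .
\]
Since $\mu_1>0$, it follows that $\|D\zeta_1\|\le2Lt$, and then that $\mu_1+\|D\zeta_1\|^2\le(2Lt)^2$. Jensen's inequality for the spectral measure of $D^2$ in the state $\zeta_1$ gives
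\[
\ip{(\mu_1+D^2)^{-p}\zeta_1}{\zeta_1}\ge(\mu_1+\|D\zeta_1\|^2)^{-p}\ge(2Lt)^{-2p}.
\]
Combining these bounds with \eqref{small}, we obtain
\[
\re I\ge\tfrac12(2Lt)^{-2p}e^{\mu_1}-Ct^p .
\]
Comparison with \eqref{Iupper} finishes the proof.
\end{proof}

\begin{corollary}\label{nonzero}
If $E$ is pure, then for every $y\in B$ there are an odd $n$ and $f_0,\dots,f_n\in S_0$ with $\phi_n(f_0,\dots,f_n)(y)\ne0$.
\end{corollary}

\begin{proof}
By \eqref{volume}, some $f\in S_0$ has $[D_y,f]\ne0$. By \eqref{variational}, $\cE(f,y,t)\ge\varepsilon t-C$ for some $\varepsilon>0$. Proposition \ref{lower} then shows that $\Phi^y_{S_0}(t)\to\infty$.
\end{proof}

\subsection{End of the proof}
Let $t\ge1$ and $t'=t+1/t=t(1+t^{-2})$. Apply Proposition \ref{upper} at $t'$, and use Lemma \ref{energy}(2) to replace $\cE_S(t')$ by $\cE_S(t)$. With $a=q+\ell+p+1$, we get
\[
\Phi_{S,\ell}(t)\le Ct^{q+\ell}e^{\cE_S(t)}\sum_{n\ge0}(n+1)^a(1+t^{-2})^{-n}\le C't^{q+\ell+2a+2}e^{\cE_S(t)} .
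\]
This is part (1).

Under the hypotheses of part (2), we have $\Phi_S^y\le\Phi_{S,\ell}$ for all $y$. Corollary \ref{nonzero} shows that $\Phi_{S,\ell}(t)\ge1$ for large $t$. Taking the supremum over $f$ and $y$ in Proposition \ref{lower}, we find $e^{\cE_S(t)}\le Ct^{3p}\Phi_{S,\ell}(t)$ for large $t$. Together with part (1), this proves part (2). \qed

\subsection{The horizontal hypothesis}
The loss of one horizontal derivative is already forced by functions pulled back from the base.

\begin{proposition}\label{sharp}
Let $E$ be pure, and let $G\subset C^\infty(B)$ be bounded in the supremum norm. Then $\psi$ is $\ell$-entire on $S_0\cup\pi^*G$ if and only if $G$ is bounded in $C^{\ell+1}(B)$. In particular, if $\dim B>0$, the $C^{\ell+1}$ norm in \cite[Theorem 3.5]{BC} cannot be replaced by a H\"older norm $C^{\ell,\alpha}$ with $\alpha<1$.
\end{proposition}

\begin{proof}
If $G$ is bounded in $C^{\ell+1}(B)$, then $S_0\cup\pi^*G\in\fS_\ell$. For the converse, fix $y\in B$ and choose $n$ and $f_0,\dots,f_n$ as in Corollary \ref{nonzero}. For $g\in G$ we have $[\A,\pi^*g]=dg$. So the component of degree one of $\psi_{n+1}(f_0,\dots,f_j,\pi^*g,f_{j+1},\dots,f_n)$ is
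\[
\pm\langle f_0,[D,f_1],\dots,[D,f_j],1,[D,f_{j+1}],\dots,[D,f_n]\rangle\,dg .
\]
By \eqref{unit}, a signed sum of these $n+1$ forms equals $\phi_n(f_0,\dots,f_n)\,dg$. This product is therefore bounded in $C^\ell$ as $g$ runs over $G$. The smooth function $\phi_n(f_0,\dots,f_n)$ does not vanish at $y$, so the forms $dg$ are bounded in $C^\ell$ near $y$. Compactness of $B$ completes the proof.
\end{proof}

Theorem \ref{entire} applies to every choice of $H$, with the same cocycle $\psi$. In general these choices cannot be combined.

\begin{proposition}\label{nolargest}
Let $M=(\R/2\pi\Z)^2$, with coordinates $(x,y)$, be fibered over the $y$-circle. Let $E$ be the trivial line bundle, $D=-i\partial_x$ and $\A=\sigma D+dy\,\partial_y$. For $\ell\ge1$ there is no largest bornology on $C^\infty(M)$ for which $\psi$ is $\ell$-entire.
\end{proposition}

\begin{proof}
For $k\ge1$ put $f_k=k^{-1/4}e^{-ik(x-y)}$ and $g_k=k^{-1/4}e^{ik(x+y)}$. Both sequences tend uniformly to zero, so both are uniformly VMO. The first is annihilated by $\partial_y+\partial_x$ and the second by $\partial_y-\partial_x$. Each therefore belongs to the bornology $\fS_\ell$ of a suitable horizontal distribution. A largest bornology would contain their union.

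In the Fourier basis we compute $\psi_1(f_k,g_k)=\gamma_ke^{2iky}$, where
\[
\gamma_k=k^{1/2}\sum_{m\in\Z}\int_0^1e^{-u(m+k)^2-(1-u)m^2}du\ge\tfrac12k^{-3/2}.
\]
The inequality comes from the term $m=0$. Hence $d_B\psi_1(f_k,g_k)$ is unbounded in $C^1$. The algebra is commutative, so \eqref{cocycle} gives
\[
d_B\psi_1(f_k,g_k)=\pm\big(\psi_2(1,f_k,g_k)-\psi_2(1,g_k,f_k)\big).
\]
Thus $c_2(S,\ell)=\infty$ for the union $S$ of the two sequences.
\end{proof}

\section{Higher spectral flow for continuous symbols}

Let $\cA_\ell$ be the completion of $C^\infty(M)$ in the norm $\|\cdot\|_{H,\ell+1}$. For an equivalent norm it is a Banach algebra. It embeds in $C(M)$, because differentiation is continuous on distributions. For a product $F\times B$ with the product distribution, $\cA_\ell=C^{\ell+1}(B,C(F))$.

Take $\A=\sigma D+\nabla$, and assume that the index of $D$ in $K^1(B)$ vanishes. For $U\in GL_N(C^\infty(M))$, the higher spectral flow $\SF(D,U)\in K^0(B)$ is then defined, and it depends only on the homotopy class of $U$ \cite{DZ}. By smooth approximation it is also defined for continuous $U$. Extend $\psi$ to matrices by the trace. Theorem 5.5 of \cite{BC} states that, for smooth $U$, the series
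\begin{equation}\label{pairing}
\sum_{k\ge0}(-1)^kk!\,\psi_{2k+1}(U^{-1},U,\dots,U^{-1},U)
\end{equation}
is a closed form representing $\sqrt\pi\,\ch(\SF(D,U))$, with the Chern character normalized as in that paper. We use this result only here.

\begin{theorem}
The cochains $\psi_n$ extend continuously to $\cA_\ell$, with values in forms of class $C^\ell$, and the extension is $\ell$-entire on every precompact subset of $\cA_\ell$. Under the assumptions just made, the series \eqref{pairing} converges in $C^\ell$ for every $U\in GL_N(\cA_\ell)$. Its sum is closed as a current and represents $\sqrt\pi\,\ch(\SF(D,U))$.
\end{theorem}

\begin{proof}
Proposition \ref{upper}, applied to the unit ball of $\|\cdot\|_{H,\ell+1}$, shows that each $\psi_n$ is bounded in this norm. So it extends. A precompact subset of $\cA_\ell$ lies in the closure of a precompact set $S$ of smooth functions. Such an $S$ is equicontinuous, hence belongs to $\fS_\ell$, and Theorem \ref{entire}(1) gives the entire estimate.

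Choose smooth invertible matrices $U_j\to U$ in $M_N(\cA_\ell)$. Then $U_j^{-1}\to U^{-1}$, so the entries of all these matrices form a precompact set. The matrix trace in $\psi_n$ produces $N^{n+1}$ scalar terms, and the entire estimate absorbs this factor. Hence the series \eqref{pairing} converges in $C^\ell$ for $U$, and for the $U_j$ uniformly in $j$. Its sums for the $U_j$ therefore tend to its sum for $U$. For large $j$ these sums are closed and represent the single class $\sqrt\pi\,\ch(\SF(D,U))$. Both properties pass to the limit in the space of currents.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} M.-T. Benameur and A. L. Carey, \emph{Higher spectral flow and an entire bivariant JLO cocycle}, arXiv:1108.4528. Statement numbers refer to the arXiv text.

\bibitem{Campanato} S. Campanato, \emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 175--188.

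\bibitem{CPRS} A. L. Carey, J. Phillips, A. Rennie and F. A. Sukochev, \emph{The local index formula in semifinite von Neumann algebras I: spectral flow}, Adv. Math. 202 (2006), 451--516.

\bibitem{Connes88} A. Connes, \emph{Entire cyclic cohomology of Banach algebras and characters of $\theta$-summable Fredholm modules}, $K$-Theory 1 (1988), 519--548.

\bibitem{Connes96} A. Connes, \emph{Gravity coupled with matter and the foundation of non-commutative geometry}, Comm. Math. Phys. 182 (1996), 155--176.

\bibitem{DZ} X. Dai and W. Zhang, \emph{Higher spectral flow}, J. Funct. Anal. 157 (1998), 432--469.

\bibitem{Getzler} E. Getzler, \emph{The odd Chern character in cyclic homology and spectral flow}, Topology 32 (1993), 489--507.

\bibitem{GS} E. Getzler and A. Szenes, \emph{On the Chern character of a theta-summable Fredholm module}, J. Funct. Anal. 84 (1989), 343--357.

\bibitem{GR} V. Girault and P.-A. Raviart, \emph{Finite element methods for Navier--Stokes equations}, Springer, Berlin, 1986.

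\bibitem{Higson} N. Higson, \emph{The residue index theorem of Connes and Moscovici}, in: Surveys in noncommutative geometry, Clay Math. Proc. 6, Amer. Math. Soc., 2006, 71--126.

\bibitem{Jaffe} A. Jaffe, \emph{Quantum harmonic analysis and geometric invariants}, Adv. Math. 143 (1999), 1--110.

\bibitem{JLO} A. Jaffe, A. Lesniewski and K. Osterwalder, \emph{Quantum $K$-theory. I. The Chern character}, Comm. Math. Phys. 118 (1988), 1--14.

\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, \emph{Infinitesimal form boundedness and Trudinger's subordination for the Schr\"odinger operator}, Invent. Math. 162 (2005), 81--136.

\bibitem{Meyer} R. Meyer, \emph{Analytic cyclic cohomology}, thesis, M\"unster, 1999, arXiv:math/9906205.

\bibitem{Perrot} D. Perrot, \emph{A bivariant Chern character for families of spectral triples}, Comm. Math. Phys. 231 (2002), 45--95.

\bibitem{Sarason} D. Sarason, \emph{Functions of vanishing mean oscillation}, Trans. Amer. Math. Soc. 207 (1975), 391--405.

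\bibitem{Wang} Y. Wang, \emph{Volterra calculus, local equivariant family index theorem and equivariant eta forms}, arXiv:1304.7354.

\bibitem{Wu} F. Wu, \emph{A bivariant Chern--Connes character and the higher $\Gamma$-index theorem}, $K$-Theory 11 (1997), 35--82.

\end{thebibliography}
\end{document}
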